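\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[mathscr]{euscript}
\setlist[enumerate]{label=\roman*),nosep}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ocp}{\mathsf{OCP}}
\newcommand{\ocptw}{\mathsf{OCP}\text{-}\mathsf{tw}}
\newcommand{\bg}{\mathsf{big}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\poly}{\mathbf{poly}}
\newcommand{\Hk}{\mathscr{H}_k}
\newcommand{\Vk}{\mathscr{V}_k}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}

\title{Parity switches: A short proof of the Grid Theorem for Odd-Cycle-Packing-treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
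Choi, Gorsky, Kim, McFarland, and Wiederrecht proved that a graph has large Odd-Cycle-Packing-treewidth precisely when it contains a large parity handle or parity vortex as an odd-minor, with polynomial bounds.
To do so they rebuilt much of the structure theory of graph minors with parities.
We derive their characterisation from the ordinary polynomial Grid Theorem and the theorems of Menger and Mader, without flat walls, surfaces, or vortices.

We also recover their $2^{\poly(k)}\poly(n)$-time algorithm.
One subroutine, needed only for this running time, calls the ordinary, parity-free Local Structure Theorem.
\end{abstract}

\section{Introduction}

The \textsc{Maximum Independent Set} problem is tractable on graphs of bounded treewidth, and on graphs with boundedly many disjoint odd cycles \cite{FJWY}.
Choi et al.\ \cite{Choi} merged these two cases into one width parameter and determined the odd-minors that force it to be large.

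\paragraph{Our contribution.}
The proof in \cite{Choi} passes through new parity versions of the Flat Wall Theorem, the Society Classification Theorem, and the Local Structure Theorem.
We need none of these three new results.
Instead of describing the graphs that exclude the obstructions, we take many disjoint odd cycles and build an obstruction from them.

\subsection{Odd-Cycle-Packing-treewidth}
Write $\ocp(G)$ for the maximum number of disjoint odd cycles in $G$.
An \emph{$\ocp$-tree-decomposition} is a tree-decomposition $(T,\beta)$ with sets $\alpha(t)\subseteq\beta(t)$ such that every path of $G-\alpha(t)$ with both ends in $\beta(t)$ stays in $\beta(t)$.
Its \emph{width} is the largest of the numbers $|\beta(t)\cap\beta(t')|$ for $tt'\in E(T)$ and $|\alpha(t)|+\ocp(G[\beta(t)\setminus\alpha(t)])$ for $t\in V(T)$.
The least possible width is $\ocptw(G)$.

Take the Cartesian product of a path on $k$ vertices with a cycle of length $4k$.
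Let $x_1,\dots,x_{2k}$ be every second vertex of the last copy of the cycle, in cyclic order.
Adding the edges $x_ix_{2k+1-i}$ for $i\in[k]$ gives the \emph{parity handle} $\Hk$.
Adding the edges $x_{2i-1}x_{2i}$ instead gives the \emph{parity vortex} $\Vk$.

\subsection{Our results}
We give a new proof of the structural main theorem of \cite{Choi}.

\begin{theorem}[Choi et al.\ \cite{Choi}]\label{thm:main}
There is a polynomial $f$ such that the following hold for all $k\geq1$ and all graphs $G$.
\begin{enumerate}
\item If $\Hk$ or $\Vk$ is an odd-minor of $G$, then $\ocptw(G)\geq k/2$.
\item If $\ocptw(G)\geq f(k)$, then $\Hk$ or $\Vk$ is an odd-minor of $G$.
\item In time $2^{\poly(k)}|V(G)|^{O(1)}$ one can find such an odd-minor or an $\ocp$-tree-decomposition of width at most $f(k)$.
\end{enumerate}
\end{theorem}

We have not optimised $f$, and its degree is larger than in \cite{Choi}.

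\subsection{Related work}
We know of no other proof of Theorem~\ref{thm:main}, and we use no lemma of \cite{Choi} without proof.
Section~\ref{sec:grids} follows the corresponding arguments of that paper.
So does Section~\ref{sec:global}, whose method is due to Robertson and Seymour \cite{RS10}.

\paragraph{Tools from proofs of the Grid Theorem.}
Ordering subgraphs along a minimal linkage goes back to \cite{RS5,DJGT}, and chaining well-connected slices of a linkage is an idea of Chuzhoy and Tan \cite{CT}.
Dense incidence graphs are exploited in a similar way by Reed and Wood \cite{RW}.
Lemma~\ref{lem:root} is a variant of the rooted grid theorem of Marx, Seymour, and Wollan \cite{MSW}.

\paragraph{Odd paths and one-sided curves.}
Sorting paths attached to a wall into three types comes from Reed \cite{Reed} and from Huynh, Joos, and Wollan \cite{HJW}, whose rerouting argument reappears as Lemma~\ref{lem:reroute}.
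The comparison of parity with one-sidedness in Section~\ref{sec:algo} underlies \cite{CFHJW,FJWY,Choi}, and Lemma~\ref{lem:top}\,i) is modelled on a count in \cite{Choi}.
The sum of these two signings also defines the double cover used in \cite{FKM}.

\subsection{An overview of the proof}
A \emph{parity switch} is an odd cycle with two disjoint legs.
It joins the ends of its legs by a path of whichever parity we like, so many disjoint switches attached to a grid give $\Vk$.

Suppose that many disjoint odd cycles are linked to a grid.
The difficulty is that the legs of one cycle may run through the others.
If this is rare, we select some cycles that do not interfere.
If it is frequent, many cycles appear one after another along a single linkage.
Within a stretch of this linkage, either some odd cycle misses many paths, or all odd cycles meet nearly all paths.
In the first case we obtain a switch that later legs can bypass.
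In the second, a shortest odd cycle reveals a cylinder with odd rings, and hence $\Hk$.
This is Section~\ref{sec:switch}.

Section~\ref{sec:local} provides the cycles and a grid avoiding them, and Section~\ref{sec:global} completes the proof of ii).
Section~\ref{sec:algo} concerns only the running time.

\section{Preliminaries}

Disjoint means vertex-disjoint, and a \emph{linkage} is a set of disjoint paths.
A \emph{$Z$-path} is a non-trivial path that meets $Z$ exactly in its ends.
Bridges count as blocks.

\paragraph{Signed graphs.}
In a \emph{signed graph} every edge is even or odd, and parities add along paths and cycles.
In an ordinary graph all edges are odd.
\emph{Shifting} at a vertex flips the parities of its edges.
A subgraph is \emph{balanced} if it has no odd cycle; its edges can then be made even by shifting.
\emph{Minors} arise by deleting, shifting, and contracting even edges.
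For ordinary graphs this is the odd-minor relation.
Linking two vertices disjointly to an odd cycle shows the following.

\begin{observation}\label{obs:both}
Any two vertices of an unbalanced block are joined in it by paths of both parities.
\end{observation}

\paragraph{Models and grids.}
A \emph{model} of $H$ consists of disjoint trees, the \emph{branch sets}, one for each vertex of $H$, and a \emph{model edge} for each edge of $H$.
If $H$ is $2$-connected, then any two model edges lie on a common cycle, so all of them lie in one block.
A \emph{$w$-grid} in $G$ is a model of the $(w\times w)$-grid; a $w$-wall is an example.
Its \emph{rows}, \emph{columns}, and \emph{subgrids} are the corresponding submodels.

\paragraph{Linked sets.}
A set $S\subseteq V(G)$ is \emph{$\theta$-linked} if for each $X$ with $|X|\leq\theta$ some component $\bg(X)$ of $G-X$ contains more than $\frac23|S|$ vertices of $S$.
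These components define a tangle.
A $w$-grid is \emph{controlled} by $S$ if, whenever $|X|<w$, its rows avoiding $X$ lie in $\bg(X)$.
Square subgrids of controlled grids are controlled, since some full column through the subgrid avoids $X$.
We use the polynomial Grid Theorem \cite{CC,CT} in the following form.

\begin{proposition}[\cite{KTW,TW}]\label{prop:grid}
There is a constant $c$ such that every $cw^{20}$-linked set, $w\geq3$, controls a $w$-wall.
The wall can be found in time $2^{\poly(w)}|V(G)|^{O(1)}$.
\end{proposition}

The \emph{rank} $\rho(U)$ of $U\subseteq V(G)$ is the least size of a set $X$ such that $\bg(X)$ avoids $U$, or $\theta+1$ if there is none.
This is the rank function of a matroid \cite[Section 12]{RS10}.
We call its independent sets \emph{free} and write $\cl$ for its closure operator.

\paragraph{Large blocks.}
Let $|A|<\theta$.
Following the components $\bg(A+x)$ through the block tree of $\bg(A)$ leads to a unique block $B(A)$, the \emph{large block}, such that $B(A)-x\subseteq\bg(A+x)$ for every vertex $x$.
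Each component of $G-A-B(A)$ has at most one neighbour in $B(A)$.
It therefore avoids some $\bg(A+x)$, and contains less than a third of $S$.

\paragraph{Two classical facts.}
\begin{proposition}[Mader \cite{Mader}]\label{prop:mader}
Every graph of average degree at least $4\kappa$ has a $\kappa$-connected subgraph.
\end{proposition}

Two pairs $a<b$ and $a'<b'$ of points on a line, with $a<a'$, are \emph{in series} if $b<a'$, \emph{nested} if $b'<b$, and \emph{crossing} otherwise.
The theorems of Dilworth and of Erd\H{o}s and Szekeres give the following.

\begin{observation}\label{obs:pure}
Among $r^3$ disjoint pairs, some $r$ are pairwise in series, pairwise nested, or pairwise crossing.
\end{observation}

\section{Parity grids}\label{sec:grids}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:main}\,i)]
Fix a model of $\Hk$ or $\Vk$, and suppose that $(T,\beta,\alpha)$ has width less than $k/2$.
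Call the $k$ concentric cycles \emph{rings}.
An added edge and the two radial paths at its ends form an \emph{arch}.
A ring or arch \emph{survives} $X$ if its branch sets avoid $X$.
At least $k-|X|$ of each survive, so for $|X|<k$ the surviving rings lie in one component of $G-X$.
Orient each edge of $T$ towards this component, with $X$ its adhesion set.
Let $t$ be a sink and $a=|\alpha(t)|$.

Take the rings and arches surviving $\alpha(t)$, and remove the pendant ends of the arches.
The result is $2$-connected.
It has $k-a$ disjoint odd cycles: in $\Vk$ close all arches along one ring, and in $\Hk$ close successive nested arches along successive rings.
So its model edges lie in a block $Q$ of $G-\alpha(t)$ with $\ocp(Q)\geq k-a$.

If $\beta(t)$ contains two vertices of $Q$, then it contains all paths of $Q$ between them, and so all of $Q$.
The width is then at least $k$.
Otherwise $Q-\beta(t)$ is connected and lies beyond a single edge $tt'$.
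Some ring survives $\alpha(t)\cup(\beta(t)\cap\beta(t'))$, and it has a vertex in $Q-\beta(t)$.
Thus $tt'$ points away from $t$, a contradiction.
\end{proof}

\subsection{Finding parity grids in grids}
\begin{observation}\label{obs:chords}
Consider a rectangular grid graph with even edges and at least $2k$ rows and columns.
Let $x_1,\dots,x_{2k}$ be pairwise non-adjacent vertices in this order on its perimeter, at distance more than $k$ from the corners.
Adding odd edges $x_ix_{2k+1-i}$ creates an $\Hk$-minor, and adding odd edges $x_{2i-1}x_{2i}$ creates a $\Vk$-minor.
\end{observation}
\begin{proof}
Shift $\Hk$ and $\Vk$ so that only the added edges are odd.
The $k$ outermost concentric cycles of the grid, with the straight paths leading inwards from each $x_i$ and from its successor on the perimeter, form a subdivision of the required cylinder.
\end{proof}

\begin{lemma}\label{lem:balanced}
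For $w\geq2$, every $14kw$-grid has a balanced $w$-subgrid or a $\Vk$-minor.
\end{lemma}
\begin{proof}
Contract the branch sets, tile the grid by $w$-subgrids, and suppose that no tile is balanced.
Contract each tile with two odd coordinates to a vertex.
By Observation~\ref{obs:both}, the tile between two such vertices joins them with either parity.
So every signing of the $(7k\times7k)$-grid is a minor.
One of these contains $\Vk$: apply Observation~\ref{obs:chords} below the top row, and use that row for the added edges.
\end{proof}

\section{Parity switches}\label{sec:switch}

Let $G$ be a signed graph and $Z\subseteq V(G)$.
A \emph{$Z$-switch} is an odd cycle $D$ of $G-Z$ together with two disjoint $V(D)$-$Z$-paths.
The following is the heart of the proof.

\begin{theorem}\label{thm:switch}
There is a polynomial $\mu$ with the following property.
Let $t\geq3k$, and let $\CC$ be a set of $\mu(t)$ disjoint odd cycles in $G-Z$.
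Suppose that there are $2\mu(t)$ disjoint paths ending in $Z$, two starting on each cycle.
Then $G$ has $t$ disjoint $Z$-switches or an $\Hk$-minor.
\end{theorem}

Throughout this section we set
\[ s=2t,\quad \kappa=60ts^2,\quad \ell=5t\kappa,\quad q=10t^2\ell,\quad M=q^2\ell^2,\quad \mu(t)=4tM. \]

\subsection{A toolbox for switches}
\begin{lemma}\label{lem:hall}
Let $D_1,\dots,D_t$ be disjoint odd cycles in $G-Z$.
Suppose that for all $I\subseteq[t]$ and $X\subseteq V(G)$ with $|X|<2|I|$, some $D_i$ with $i\in I$ is joined to $Z$ by a path avoiding $X$ and all other $D_j$.
Then there are $t$ disjoint $Z$-switches.
\end{lemma}
\begin{proof}
Direct every edge both ways and delete all arcs whose head is on some $D_i$.
For each $i$ add two sources with arcs to all vertices of $D_i$.
It suffices to link the $2t$ sources to $Z$.
If this is impossible, Menger's Theorem gives a separator of size less than $2t$.
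Let $X$ be its part in $G$, and let $I$ index the cycles with a source outside it.
Then $|X|<2|I|$, and the assumed path evades the separator.
\end{proof}

Fix a first end of each path in a linkage.
Disjoint cycles $C_1,C_2,\dots$ are \emph{in order} along the linkage if, on each path, all vertices of $C_i$ precede all vertices of $C_j$ whenever $i<j$.
The \emph{span} of some of these cycles is their union together with, for each path, the shortest subpath containing its vertices on them.
If one set of cycles entirely precedes another, their spans are disjoint and appear in this order on each path.

\begin{lemma}\label{lem:order}
Let $\CC$ be a set of disjoint cycles avoiding $Z\cup Z'$.
Let $\LL$ be a $Z$-$Z'$-linkage of order $\ell$ with as few edges outside $\bigcup\CC$ as possible.
Among any $M$ cycles of $\CC$ that meet $\LL$, some $q$ are in order along $\LL$.
\end{lemma}
\begin{proof}
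Some $P\in\LL$ meets $q^2\ell$ of the cycles.
Sort them by their first vertex on $P$, starting from $Z$, and split them into $q$ consecutive groups of size $q\ell$.
Let $e_j$ be the edge by which $P$ first reaches group $j$.
It lies on no cycle of $\CC$.
Put $J=\bigcup\LL\cup\bigcup\CC$.
By minimality and Menger's Theorem, a set $X_j$ of $\ell-1$ vertices separates $Z$ from $Z'$ in $J-e_j$.
It consists of one vertex from each path other than $P$.
So deleting $X_j$ and $e_j$ splits each path into an initial and a final part, and no cycle of $\CC$ avoiding $X_j$ meets parts of both kinds.

Choose $C_i$ in group $i$ avoiding $X_1\cup\dots\cup X_q$.
For $i<j$, the cycle $C_i$ meets $P$ before $e_j$, and $C_j$ meets $P$ after $e_j$.
Hence, for $X_j$, the cycle $C_i$ meets only initial parts and $C_j$ meets only final parts.
\end{proof}

\begin{lemma}\label{lem:ring}
Let $C_1,\dots,C_s$ be odd cycles in order along a linkage $\PP$ of order $6s^2$.
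Then $G$ has an $\Hk$-minor, or the span of these cycles contains an odd cycle that misses $s$ paths of $\PP$.
\end{lemma}
\begin{proof}
Suppose that there is no such odd cycle, and shift so that all edges of $\PP$ are even.
Define a signed multigraph $\Lambda$ with vertex set $\PP$.
Each segment of a cycle $C_i$ between consecutive vertices on $\PP$, unless it is an edge of $\PP$, gives an edge of the same parity.
A cycle of $\Lambda$ lifts to a cycle of the same parity in the span, which meets only the corresponding paths, each in a subpath.
So every odd cycle of $\Lambda$ misses fewer than $s$ vertices.
In particular, loops are even and parallel edges have equal parity.

Let $D$ be a shortest odd cycle of $\Lambda$.
No edge joins non-consecutive vertices of $D$, and the neighbours on $D$ of any outside vertex are pairwise within distance two on $D$.
Indeed, otherwise we get two shorter cycles, one of which is odd.
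Thus fewer than $5s$ vertices of $D$ have a neighbour outside $D$.
Since $|V(D)|\geq5s^2$, there are $s$ consecutive vertices $P_1,\dots,P_s$ of $D$ with only two neighbours each.
Every odd cycle of $\Lambda$ contains one of them, and so runs through all of them in order.

The edges coming from $C_i$ form an odd closed walk in $\Lambda$, and so contain an odd cycle.
Let $R_i$ be its lift, which lies in the span of $C_i$.
The cycles $R_1,\dots,R_s$ and paths $P_1,\dots,P_s$ give an $s$-grid, with disjoint paths joining the two ends of each row.
All faces of the grid are even, because parallel edges of $\Lambda$ have equal parity.
Shift the grid to be even.
As each $R_i$ is odd, the joining paths are now odd.
Since $s\geq5k$, Observation~\ref{obs:chords} applies to the ends of rows $k+2,k+4,\dots,3k$ and yields $\Hk$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $\LL$ be a linkage of order $\ell$ whose paths meet $Z$ exactly in their first vertex.
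Suppose that $q$ odd cycles of $G-Z$ are in order along $\LL$, and each meets at least $4\kappa$ paths.
Then $G$ has $t$ disjoint $Z$-switches or an $\Hk$-minor.
\end{lemma}
\begin{proof}
Split the cycles into $10t^2$ consecutive groups of size $\ell$.
The bipartite graph recording which cycles of group $i$ meet which paths has average degree at least $4\kappa$.
By Proposition~\ref{prop:mader} it has a $\kappa$-connected subgraph $F_i$.
This contains at least $\kappa$ cycles and a set $\LL_i$ of at least $\kappa$ paths.

Among any $10t$ of the sets $\LL_i$, two share $6s^2$ paths, as otherwise their union would have more than $10t\kappa-50t^2\cdot6s^2=\ell$ elements.
Call an increasing sequence of groups a \emph{chain} if consecutive sets $\LL_i$ share $6s^2$ paths.
Label each group by the number of groups in a longest chain ending there.
Each label occurs fewer than $10t$ times, so some chain has $t$ groups.
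Keep only these, numbered $1,\dots,t$, and put $\LL_0=\LL$.

Apply Lemma~\ref{lem:ring} to the first $s$ cycles of $F_i$ and $6s^2$ paths of $\LL_{i-1}\cap\LL_i$.
We may assume that it gives an odd cycle $D_i$ missing $s$ of these paths.
Let $N_i$ be the span, along $\LL$, of the other cycles of $F_i$.
Then $D_1,N_1,D_2,N_2,\dots$ are disjoint, avoid $Z$, and appear in this order on each path.

We check the hypothesis of Lemma~\ref{lem:hall}.
Let $|X|<2|I|\leq s$.
Delete from $F_i$ its first $s$ cycles and all cycles and paths that meet $X$.
These are fewer than $3s<\kappa-1$ vertices, so the rest is connected.
Hence one component $K_i$ of $N_i-X$ meets every path of $\LL_i$ that avoids $X$.
Some path of $\LL_{i-1}\cap\LL_i$ avoids both $D_i$ and $X$.
It joins $K_i$ to $K_{i-1}$, or to $Z$ if $i=1$.
So every $K_i$ is joined to $Z$ in $G-X-\bigcup_jV(D_j)$.

For some $i\in I$, the span of group $i$ contains at most one vertex of $X$.
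The cycle $D_i$ shares an edge with some cycle $C$ of $F_i$.
Now $C-X$ is connected, meets $D_i$, and meets a path of $\LL_i$ avoiding $X$.
This joins $D_i$ to $K_i$ within that span, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:switch}}
\begin{proof}
A digraph on $2tM$ vertices with all out-degrees less than $M$ has $t$ pairwise non-adjacent vertices.
We use this twice.

Suppose that half of the cycles each meet fewer than $\ell$ of the given paths.
Then there are $t$ cycles none of which meets the two paths of another.
Suitable subpaths turn them into disjoint switches.

Otherwise, half of the cycles $C$ admit a $Z$-$V(C)$-linkage $\LL_C$ of order $\ell$.
Choose it with as few edges outside $\bigcup\CC$ as possible.
Say that another cycle of $\CC$ \emph{obstructs} $C$ if it meets at least $4\kappa$ paths of $\LL_C$.
If some $C$ is obstructed by $M$ cycles, apply Lemma~\ref{lem:order} to $\CC\setminus\{C\}$ and then Lemma~\ref{lem:dense}.
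If not, there are $t$ such cycles none of which obstructs another.
Each has at least $\ell-4\kappa t\geq2t$ disjoint paths to $Z$ avoiding the other $t-1$, so Lemma~\ref{lem:hall} applies.
\end{proof}

\section{Local structure}\label{sec:local}

\begin{theorem}\label{thm:local}
There are polynomials $m=m(k)$ and $\theta=\theta(k)>4m^2$ such that the following holds.
If $S$ is $\theta$-linked in $G$, and $\ocp(B(A))\geq m$ for all $A$ with $|A|\leq4m^2$, then $\Hk$ or $\Vk$ is an odd-minor of $G$.
\end{theorem}

Call a set of disjoint odd cycles \emph{anchored} if some free set consists of two vertices from each of them.
We find anchored cycles, then a grid avoiding many of them, and then legs leading to that grid.

\begin{lemma}\label{lem:anchor}
Let $S$ be $\theta$-linked with $\theta>4m^2$.
If $\ocp(B(A))\geq m$ whenever $|A|\leq4m^2$, then there is an anchored set of $m$ cycles.
\end{lemma}
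\begin{proof}
For a set $U$ of rank at most $\theta$, let $\partial U$ be a set of $\rho(U)$ vertices such that $\bg(\partial U)$ avoids $\cl(U)$.
The complement of $\bg(\partial U)$ has rank at most $\rho(U)$, and so equals $\cl(U)$.

Suppose that we have an anchored set of fewer than $m$ cycles, each of rank less than $2m$; initially it is empty.
Let $U$ be their vertex set and $X=\partial U$, so $|X|\leq2m^2$.
By minimality, each $x\in X$ has a neighbour $x'$ in $\bg(X)$.
Put $A=\partial(U\cup\{x':x\in X\})$.
Then $|A|\leq4m^2$, and $\bg(A)$ avoids $\cl(U)\supseteq U\cup X$.

We claim that $\rho(U+u+v)=\rho(U)+2$ for any two vertices $u,v$ of $B(A)$.
Otherwise $X^*=\partial(U+u+v)$ has size at most $|X|+1$.
For $x\in X$ we have $x'\notin\cl(U)$ and $u\notin\cl(U+x')$.
So $\rho(U+x'+u)=|X|+2$, which forces $x'\in\bg(X^*)$.
As its neighbour $x$ is not in $\bg(X^*)$, we get $x\in X^*$.
Hence $X^*\subseteq X+z$ for some vertex $z$.
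Then $\bg(A+z)$ avoids $X^*$ and so lies in $\bg(X^*)$.
But it contains $u$ or $v$, a contradiction.

Take $m$ disjoint odd cycles in $B(A)$.
If all have rank at least $2m$, a greedy choice of vertices shows that they are anchored.
Otherwise one has rank less than $2m$.
By the claim we can add it to our set and repeat.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $w\geq3$, $\lambda=cw^{20}$, $d=4(3\lambda+1)$, and $m=2dm'$.
Let $S$ be $c(2mw)^{20}$-linked, and let $\CC$ be an anchored set of $m$ cycles.
Then $S$ controls a $w$-grid that avoids $m'$ of these cycles.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:grid}, $S$ controls $2m$ disjoint $w$-grids.
We are done if one of them meets fewer than $d$ cycles.
Otherwise grow in each, vertex by vertex, a tree that meets exactly $d$ cycles.
Split $\CC$ into $2d$ groups of size $m'$.
Each tree misses at least half of the groups, so some group $\CC'$ is missed by $m$ trees.
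The bipartite incidence graph of these trees and $\CC\setminus\CC'$ has average degree at least $d$.
It therefore has a $(3\lambda+1)$-connected subgraph $F$.
Form a free set $S'$ by taking one vertex from each of $3\lambda+1$ cycles of $F$.

A set $X$ of at most $\lambda$ vertices meets at most $\lambda$ trees and $\lambda$ cycles.
The other members of $F$ have a connected union, which contains at least $2\lambda+1$ vertices of $S'$.
So $S'$ is $\lambda$-linked in $G-V(\bigcup\CC')$.
As $S'$ is free, this union lies in the component $\bg(X)$ defined by $S$.
Hence the $w$-grid that Proposition~\ref{prop:grid} gives for $S'$ in $G-V(\bigcup\CC')$ is also controlled by $S$ in $G$.
\end{proof}

\begin{lemma}\label{lem:root}
Let $Y$ be a free set of size $y\leq h$.
Let $\Gamma$ be a controlled $(y^2+1)(h+y)$-grid avoiding $Y$.
After contracting some branch sets of $\Gamma$, including all those of an $h$-subgrid $\Gamma'$, the following holds.
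For any set $Z$ of $y$ vertices in the top row of $\Gamma'$, there is a $Y$-$Z$-linkage of order $y$ avoiding $\Gamma'-Z$.
\end{lemma}
\begin{proof}
Let $R$ be a set of fewer than $y^2$ rows, and pick one vertex in each of $y$ other rows.
If $|X|<y$, then $\bg(X)$ contains one of these vertices and meets $Y$.
So by Menger's Theorem there are $y$ disjoint paths from $Y$ ending in distinct rows outside $R$.
If they have minimum total length, they meet no further row outside $R$.
Starting from $R=\emptyset$, do this $y$ times, each time adding the end rows to $R$.
We obtain $y$ linkages with disjoint sets of end rows, which together meet only $y^2$ rows.

Some band of $h+y$ consecutive rows is untouched.
Contract its branch sets, and take $\Gamma'$ in its lowest $h$ rows.
Delete $\Gamma'-Z$, and let $|X|<y$.
Then $X$ misses all end rows of one linkage, and one path of that linkage.
It also misses a column disjoint from $\Gamma'$, one of the $y$ upper rows of the band, and one of the $y$ vertical paths from $Z$ through these rows.
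Together these connect $Y$ to $Z$, so Menger's Theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $t=8k^3$, $m'=\mu(t)$, $y=2m'$, $h=2k+2y+1$, and $w=14k(y^2+1)(h+y)$.
Take $m$ as in Lemma~\ref{lem:avoid} and $\theta=c(2mw)^{20}$.
Lemmas~\ref{lem:anchor} and~\ref{lem:avoid} give $m'$ cycles, anchored by a set $Y$, and a controlled $w$-grid avoiding them.
By Lemma~\ref{lem:balanced} we may assume that it has a balanced $(y^2+1)(h+y)$-subgrid, which we shift to be even.
Apply Lemma~\ref{lem:root}, with $Z$ in columns $k+2,k+4,\dots,k+2y$ of $\Gamma'$.
Now delete $\Gamma'-Z$ and apply Theorem~\ref{thm:switch}.
We obtain $\Hk$ or $t$ disjoint $Z$-switches.

In the latter case, Observation~\ref{obs:pure} gives $2k$ switches whose ends $a_i<b_i$ are in series, nested, or crossing, where $a_1<\dots<a_{2k}$.
If they are in series, take an odd path through each of the first $k$.
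Otherwise, join $b_{2i-1}$ to $b_{2i}$ along the top row, and traverse the two switches so as to get an odd path from $a_{2i-1}$ to $a_{2i}$.
Either way we have $k$ disjoint odd paths in series.
Extend them down to the second row.
Observation~\ref{obs:chords}, applied to $\Gamma'$ without its top row, gives $\Vk$.
\end{proof}

\section{Global structure}\label{sec:global}

As in \cite{Choi}, call $(T,\beta,\alpha)$ \emph{tame} if $|(\beta(t)\cap\beta(t'))\setminus\alpha(t)|\leq1$ for all adjacent $t,t'$.
A tame triple is an $\ocp$-tree-decomposition, since a path that leaves $\beta(t)$ and returns uses two vertices of one adhesion set.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,ii)]
Let $G$ exclude $\Hk$ and $\Vk$, and take $m$ and $\theta$ from Theorem~\ref{thm:local}.
We show by induction on $|V(G)|$ that for each $S$ with $|S|\leq3\theta+6$ there is a tame decomposition of width at most $4\theta+6+m$ with a node $r$ such that $S\subseteq\alpha(r)$.

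If $|V(G)|\leq3\theta+6$, take one node with $\alpha(r)=\beta(r)=V(G)$.
Otherwise enlarge $S$ to size $3\theta+6$.
If $S$ is not $\theta$-linked, let $A$ witness this and put $B=\emptyset$.
If it is, Theorem~\ref{thm:local} gives $A$ with $|A|<\theta$ and $\ocp(B(A))<m$, and we put $B=V(B(A))$.
In both cases each component $K$ of $G-A-B$ contains at most $2\theta+4$ vertices of $S$ and has at most one neighbour in $B$.
Thus $S_K=(S\cap V(K))\cup N(K)$ has at most $3\theta+5$ vertices.
In particular, $G_K=G[V(K)\cup N(K)]$ misses a vertex of $S$.

Apply induction to each pair $G_K,S_K$.
Join the distinguished nodes to a new node $r$ with $\beta(r)=A\cup B\cup S$ and $\alpha(r)=A\cup S$.
The new adhesion sets are the sets $S_K$, and each has at most one vertex outside $\alpha(r)$.
So the decomposition is tame and has the claimed width.
\end{proof}

\section{The algorithm}\label{sec:algo}

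All steps above but one are readily effective.
Linkedness, ranks, and closures are computed by trying all ways to distribute $S$ over a separation and finding minimum cuts.
Minimal linkages are minimum-cost flows, and the incidence graphs have $\poly(k)$ vertices.
The exception is the step in Lemma~\ref{lem:anchor} that takes $m$ disjoint odd cycles in $B(A)$.
An approximation suffices there.

\begin{theorem}\label{thm:approx}
There is a polynomial $\psi$ such that, given $m$ and a $\psi(m)$-linked set $S$ in $G$, one can find in time $2^{\poly(|S|)}|V(G)|^{O(1)}$ either $m$ disjoint odd cycles in $B(\emptyset)$, or a set $X$ with $|X|<\psi(m)$ and $\ocp(B(X))<\psi(m)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,iii)]
Run the recursion of Section~\ref{sec:global} with $\theta+\psi(m)$ in place of $\theta$.
When $S$ is linked, run the proof of Theorem~\ref{thm:local}.
Whenever it asks for cycles in $B(A)$, apply Theorem~\ref{thm:approx} to $S\setminus A$ in $G-A$.
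If we always receive cycles, we find $\Hk$ or $\Vk$.
If we receive a set $X$, the recursion continues with $A\cup X$, and the width stays polynomial.
The sets $V(G_K)\setminus S_K$ are disjoint subsets of $V(G)\setminus S$, and every non-trivial recursive call enlarges its set $S_K$.
So there are at most $|V(G)|$ such calls.
\end{proof}

It remains to prove Theorem~\ref{thm:approx}.

\subsection{Odd handles}
\begin{proposition}[{\cite[Lemma 11]{GGRSV}}]\label{prop:paths}
In a signed graph one can find in polynomial time $p$ disjoint odd $Z$-paths, or at most $2p-2$ vertices meeting all odd $Z$-paths.
\end{proposition}

The signed form follows from the ordinary one by subdividing the even edges.

\begin{lemma}\label{lem:reroute}
Given disjoint trees that each meet $Z$, and $p$ disjoint odd $Z$-paths, one can find in polynomial time $p$ disjoint odd $Z$-paths meeting at most $2p$ of the trees.
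\end{lemma}
\begin{proof}
Suppose that a tree meets the paths but contains none of their ends.
Take a shortest path $R$ in it from $Z$ to one of the paths, say $Q$.
Together with one of the two halves of $Q$, it forms an odd $Z$-path, which replaces $Q$.
The discarded half leaves the tree, so the number of path edges outside the trees drops.
Repeat.
\end{proof}

A \emph{family of handles} of a grid is a linkage whose paths have all their ends in distinct branch sets of the top row, and otherwise avoid the grid.

\begin{lemma}\label{lem:handles}
Let $h=6p$ and $w=w(p)=60h^2$.
Let $S$ be $w$-linked and control a $w$-grid $\Gamma$ whose edges are even under two signings $\sigma_1,\sigma_2$.
In polynomial time one can find either
\begin{enumerate}
\item a set $X$ with $|X|<12h$ such that $B(X)$ is balanced under $\sigma_1$ or under $\sigma_2$, or
\item a family of $2p$ handles of an $h$-subgrid, of which $p$ are $\sigma_1$-odd and the others are $\sigma_2$-odd.
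\end{enumerate}
\end{lemma}
\begin{proof}
For $i<w$ let $z_i$ be an end of the model edge in row $i$ between columns $i$ and $i+1$.
Let $Z_0$ be the set of these vertices.
Any two or more rows and two or more columns, with pendant ends removed, model a $2$-connected graph and so determine a block.
This block contains $z_i$ if row $i$ and columns $i,i+1$ are among them.

Apply Proposition~\ref{prop:paths} to $Z_0$ and each $\sigma_j$, asking for $6h$ paths.
Suppose that it returns a set $X$.
The rows and columns avoiding $X$ determine the block $B(X)$, as $\Gamma$ is controlled.
So $B(X)$ contains two vertices of $Z_0$.
An odd path between them would contain an odd $Z_0$-path, so Observation~\ref{obs:both} gives i).

Otherwise, by Lemma~\ref{lem:reroute}, we may assume that the two linkages together meet at most $24h$ of the first $w-1$ rows.
Contract the branch sets in an untouched band of $2h$ rows.
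Let $\Gamma'$ be formed by its lower $h$ rows and columns $h+1,\dots,2h$.
Let $Z$ be the top row of $\Gamma'$, and delete $\Gamma'-Z$.

We claim that there are $3p$ disjoint $\sigma_j$-odd $Z$-paths for each $j$.
If not, a set $X$ of at most $h-2$ vertices meets all such paths.
The rows and columns avoiding $X$ and $\Gamma'$ determine a block $Q$ of the remaining graph minus $X$.
Of our $6h$ odd $Z_0$-paths, at most $|X|$ meet $X$, and at most $3|X|+2h$ have an end outside $Q$.
So one lies in $Q$.
Its ends are also joined by an even path in those rows and columns, so $Q$ is unbalanced.
Two vertical paths avoiding $X$ lead from $Z$ up to $Q$.
Observation~\ref{obs:both} now gives an odd $Z$-path avoiding $X$, a contradiction.

Finally, apply Lemma~\ref{lem:reroute} to $p$ of the $\sigma_2$-odd paths, with the $3p$ paths for $\sigma_1$ as the trees.
This gives ii).
\end{proof}

\subsection{One-sided cycles}
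A \emph{rendition} of $G$ in a surface writes $G$ as a union of edge-disjoint subgraphs, the \emph{cells}, each assigned a closed disc.
Finitely many boundary points of each disc, its \emph{nodes}, are identified with vertices of the cell.
Distinct discs, and likewise distinct cells, meet only in common nodes.
A cell with more than three nodes is a \emph{vortex}.
It has \emph{depth} at most $d$ if it contains at most $d$ disjoint paths between any two disjoint intervals of its nodes.
A wall is \emph{flat} if none of its cycles lies in a single cell, and the cells containing its edges lie in a disc free of vortices.

We use the following part of the Local Structure Theorem, which makes no mention of parity.

\begin{proposition}[{Gorsky, Seweryn, and Wiederrecht \cite[Theorem 15.1]{GSW}}]\label{prop:lst}
There are a polynomial $\pi$ and a polynomial-time algorithm which, given $\eta\geq5$, $r$, and a $\pi(\eta+r)$-wall $W$ in $G$, finds one of the following.
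\begin{enumerate}
\item A model of $K_\eta$ such that, whenever $|X|<\eta$, all branch sets and all rows of $W$ that avoid $X$ lie in one component of $G-X$.
\item A set $A_0$ and a rendition of $G-A_0$ in which an $r$-subwall of $W$ is flat. The surface has Euler-genus $g$, there are $b$ vortices of depth at most $d$, and $|A_0|,g,b,d\leq\pi(\eta)$.
\end{enumerate}
\end{proposition}

Fix such a rendition, and join the centre of each disc to its nodes.
The \emph{trace} of a cycle replaces each maximal subpath in a cell by the route through the centre.
A cycle within one cell has empty trace.
Traces of disjoint cycles are simple and disjoint except at the centres of vortices, since a cell with at most three nodes can be traversed only once.

Let $\langle\cdot,\cdot\rangle$ be the intersection form on the first $\mathbb Z_2$-homology group of the surface, which has dimension $g$.
A closed curve $\gamma$ is \emph{one-sided} if $\langle\gamma,\gamma\rangle=1$.
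Both the trace and $\gamma\mapsto\langle\gamma,\gamma\rangle$ are linear.
So we can compute a signing $\tau$ whose odd cycles are exactly those with a one-sided trace.
A flat wall is $\tau$-balanced, and we shift $\tau$ to be even on it.

\begin{lemma}\label{lem:top}
Let $L=(g+1)(b+1)(d+1)$.
\begin{enumerate}
\item There are at most $L$ disjoint $\tau$-odd cycles.
\item For $h\geq3$, a family of pairwise crossing $\tau$-even handles of an $h$-subgrid of the flat wall has at most $L$ members.
\end{enumerate}
\end{lemma}
\begin{proof}
i) The traces form an embedded graph in which every vertex has degree two, apart from the centres of vortices.
Choose at most $g$ cycles of this graph whose homology classes span those of all its cycles.
Such a cycle $Q$ visits each centre at most once, so it shares edges with at most $b+1$ traces.
At each vortex on $Q$, at most $d$ further traces pass from one side of $Q$ to the other.
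Every other trace $\gamma$ has $\langle\gamma,Q\rangle=0$.
Hence all but $g(b+1)(d+1)$ traces are orthogonal to all chosen cycles, and thus to themselves.

ii) Let $O$ be the cycle around rows two and three of the subgrid.
Prolong the handles down their columns to $O$.
By flatness, the trace of $O$ is a simple closed curve separating the surface.
No path avoiding $O$ crosses it, because a cell traversed by $O$ has at most one node off $O$.
The handles are connected by the top row, so their traces lie on one side.
They reach the curve in the cyclic order $a_1,\dots,a_p,b_1,\dots,b_p$, where handle $i$ has ends $a_i,b_i$.
Replace the other side by a M\"obius band, and join each $a_i$ to $b_i$ across it by disjoint arcs.
The resulting closed curves are one-sided, and intersect only at the old vortices.
The argument for i) now applies, with Euler-genus at most $g+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}
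\begin{proof}
Put $\eta=m\,w(m)^2$, $N=4m+(\pi(\eta)+1)^3$, $p=2N^3$, and $r=m\,w(p)+\pi(\eta)$.
For a sufficiently large polynomial $\psi$, Proposition~\ref{prop:grid} gives a controlled wall to which Proposition~\ref{prop:lst} applies.
Every odd cycle constructed below contains a model edge of the resulting clique or subwall, and so lies in $B(\emptyset)$.

\textbf{Case 1:} We obtain a model of $K_\eta$.
Split it into $m$ disjoint clique models of equal order.
We are done unless one is balanced.
Shift it to be even.
It contains a controlled $w(m)$-grid, to which we apply Lemma~\ref{lem:handles} with both signings equal to the parity.
Either $B(X)$ is bipartite, or we get $m$ odd handles.
Edges of the clique model close these into disjoint odd cycles.

\textbf{Case 2:} We obtain a rendition of $G-A_0$.
We work in $G-A_0$, where $S\setminus A_0$ controls $m$ disjoint $w(p)$-subgrids of the flat wall.
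Again we may assume that one is balanced, and we shift the parity signing $\sigma$ to be even on it.
Apply Lemma~\ref{lem:handles} to $\sigma$ and $\sigma+\tau$.
If it returns $X$, then every odd cycle of $B(A_0\cup X)$ is $\tau$-odd.
So $\ocp(B(A_0\cup X))\leq L$ by Lemma~\ref{lem:top}, and we return $A_0\cup X$.

Otherwise we have a family of handles of a square subgrid $\Gamma'$.
Any non-crossing pairing of their ends is realised by disjoint paths in $\Gamma'$, which are even under both signings.
We are therefore done if $N$ odd handles are in series or nested.
Assume not.
By Observation~\ref{obs:pure}, any $N^3$ odd handles include $N$ that pairwise cross.
In particular, such a crossing family exists.
Since $N>L$, Lemma~\ref{lem:top}\,ii) also shows that fewer than $N^3$ handles are odd and $\tau$-even.
So $N^3$ of the $(\sigma+\tau)$-odd handles are even and $\tau$-odd.
By Lemma~\ref{lem:top}\,i), no $N$ of these are in series or nested, so $N$ of them pairwise cross.

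We now have a crossing odd family and a crossing even family.
Take four consecutive groups of $m$ handles in each.
The left ends of a group span an interval of the top row, as do its right ends.
The eight intervals of each family are disjoint, so the intersection graph of all sixteen is a forest and has at most $15$ edges.
Hence, for one of the $16$ pairs of groups, the four intervals are disjoint.
Split these into two pairs of cyclically consecutive intervals, each pair using both families.
Join the ends in each pair by nested paths in $\Gamma'$.
This joins the $i$th odd handle at both ends to the $(m+1-i)$th even handle, and gives $m$ disjoint odd cycles.
\end{proof}

\end{document}
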